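# Buckling and stable tilted arrays of dipolar Bose-Einstein condensate solitons on a two-dimensional optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study arrays of dipolar Bose-Einstein condensate (BEC) solitons on a square optical lattice (OL) in the three-dimensional (3D) mean-field model, keeping the tunnelling and the full dipolar interaction. Adhikari and Muruganandam concluded from simulations that such arrays are stable up to a filling factor of 1/2 and unstable above it. We prove that linearly stable arrays with filling factor 1 exist on deep lattices, for every scattering length below the dipolar length. Their solitons alternate in sign and lie on a tilted plane. At unit filling, stability is decided by the sign of an explicit lattice sum, apart from a borderline case. We also prove that the flat checkerboard, stripe and star arrays buckle on deep lattices, as do all finite flat clusters. Periodic in-phase arrays are unstable at every lattice depth.

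## 1. Introduction

A two-dimensional (2D) OL divides a BEC into parallel tubes, each of which can hold a bright soliton. If the atoms are dipolar, solitons in different tubes interact at long range and may form a crystal of matter waves.

Adhikari and Muruganandam [1] studied this system with the dipoles along the tubes. They found single solitons for scattering lengths $a$ below the dipolar length $a_{dd}$. They also reported that the checkerboard, stripe and star arrays, with filling factors 1/2, 1/3 and 1/4, survive real-time propagation, while arrays with occupied neighboring sites do not. They compared these patterns with the Mott states of the 2D Bose-Hubbard model [2].

Here we determine the linear stability of soliton arrays analytically from the 3D Gross-Pitaevskii (GP) equation. Unlike the atoms of Ref. [2], the solitons can slide along the tubes, and two of them side by side sit at a maximum of their dipolar energy.

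First, we show that flat arrays on a deep OL are therefore unstable at any filling. Next, we place the solitons on a tilted plane and find when the fully filled array is stable. Finally, we give an explicit stable tilt, which raises the stable filling factor from 1/2 to its maximum value 1.

Łakomy, Nath and Santos studied molecules, filaments and staggered crystals of dipolar solitons in a planar stack of tubes without tunnelling, using numerical and variational methods [3]. Nondipolar soliton sheets suffer transverse instabilities in free space [4] and in fiber arrays [5]. Out-of-phase soliton trains can be stable when a 2D lattice pins them in both directions, as found numerically by Yang [6] and proved for the discrete model by Pelinovsky and Yang [7]. Our rule of alternating signs is the same as theirs. In the present problem nothing pins the solitons along the tubes, so the dipolar interaction must supply the rigidity. We know of no earlier proof of stability for such an array.

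## 2. Analytical formulation

In the units of Ref. [1], and up to a constant in the potential, the GP equation is

$$
i\partial_t\phi=\left[-\tfrac12\nabla^2+V+\mathcal K|\phi|^2\right]\phi,\qquad V=\tfrac12\omega^2(\sin^2x+\sin^2y),\qquad \omega=2\sqrt{V_0},\tag{1}
$$

where $V_0$ is the OL strength and $\mathbf r=(\rho,z)$ with $\rho=(x,y)$. For $N$ atoms per unit norm,

$$
\mathcal K=-\beta+\gamma\mathcal D,\qquad \beta=4\pi N(a_{dd}-a),\qquad \gamma=12\pi Na_{dd}.\tag{2}
$$

The operator $\mathcal D$ has symbol $k^2/(k^2+k_\rho^2)$, with $k$ the axial wave number. A hat denotes the Fourier transform in $z$. At fixed $k$, $\mathcal D$ is convolution in $\rho$ with the probability density $k^2K_0(|k||\rho|)/2\pi$, where $K_0$ is the modified Bessel function.

### Arrays and their stability

The tubes are at $\rho=\pi j$, $j\in\mathbb Z^2$. An array is specified by:

- a sublattice $\Lambda\subset\mathbb Z^2$ of occupied tubes, whose index is the inverse filling factor;
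- a tilt $\alpha\in\mathbb R^2$, which places soliton $j$ at $\mathbf R_j=\pi(j,\alpha\cdot j)$;
- signs $\sigma_j=\pm1$ with $\sigma_{j+j'}=\sigma_j\sigma_{j'}$.

The arrays of Ref. [1] are *flat*, meaning $\alpha=0$, and have index 2, 3 and 4.

Let $\mathcal C$ be a cell of $\pi\Lambda$ made of lattice squares, one of them centered at the origin. Norms are those of $L^2(\mathcal C\times\mathbb R)$ unless indicated. For $q\in[-\pi,\pi]^2$, let $\mathcal H_q$ be the Bloch space

$$
u(\mathbf r+\mathbf R_j)=\sigma_je^{iq\cdot j}u(\mathbf r),\qquad j\in\Lambda .
$$

An *array* is a nonzero real $H^2$ solution $\phi\in\mathcal H_0$ of

$$
H\phi+(\mathcal K\phi^2)\phi=0,\qquad H=-\tfrac12\nabla^2+V-\mu .\tag{3}
$$

We require that $\mu$ lie below the spectrum of $-\frac12\nabla^2+V$, and that $\phi$ and $\mathcal K\phi^2$ be bounded and vanish in the cell as $|z|\to\infty$.

Inserting $e^{-i\mu t}(\phi+u+iv)$ into Eq. (1) and linearizing gives

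$$
\dot u=L_-v,\qquad \dot v=-L_+u,\qquad L_\pm=H+B_\pm,\tag{4}
$$

with $B_-=\mathcal K\phi^2$ and $B_+u=B_-u+2\phi\mathcal K(\phi u)$. On each $\mathcal H_q$ the operators $B_\pm$ are bounded and relatively compact, so $L_\pm$ have positive essential spectra.

We call an array *unstable* if Eq. (4) has a real eigenvalue $\lambda>0$ on $\mathcal H_q$ for an open set of $q$. We call it *linearly stable* if, for all data in $H^1(\mathbb R^3)$,

$$
\|(u,v)(t)\|_{H^1}\le C(1+|t|)\,\|(u,v)(0)\|_{H^1}.\tag{5}
$$

The spectrum is then purely imaginary.

Our test for instability is a version of the Jones-Grillakis criterion [8].

**Lemma 1.** *Let $L_-$ have $m$ negative eigenvalues, and consider the form $S_\lambda=L_++\lambda^2L_-^{-1}$ on $(\ker L_-)^\perp$. If $S_{\lambda_0}$ is negative definite on a subspace of dimension $m+1$ for some $\lambda_0>0$, then Eq. (4) has an eigenvalue $\lambda>\lambda_0$.*

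*Proof.* The form $S_\lambda$ is bounded below by $L_+$ minus an operator of finite rank, so its essential spectrum is positive. On the positive spectral subspace of $L_-$ we have $S_\lambda\ge2\lambda-\|L_+-L_-\|$. Hence $S_\lambda$ has at most $m$ negative eigenvalues for large $\lambda$. By continuity it has a null vector $u$ at some $\lambda>\lambda_0$. This means $L_+u+\lambda^2L_-^{-1}u=-\lambda v_0$ with $v_0\in\ker L_-$. The pair $(u,\lambda L_-^{-1}u+v_0)$ is an eigenvector. ∎

### The deep lattice

Fix $\Lambda,\alpha,\sigma$, the ratio $a/a_{dd}<1$ with $a_{dd}>0$, and an inverse soliton width $b>0$. We let $\omega\to\infty$ with

$$
\beta=4\pi b/\omega .
$$

Then $\gamma$ is a fixed positive multiple of $1/\omega$. The constants $c,C>0$ and the error terms below are uniform in $\omega$ and $q$ unless stated otherwise.

The limiting soliton and its linearized operators are

$$
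f=\sqrt{b/2}\,\operatorname{sech}bz,\qquad l_0=\tfrac12(b^2-\partial_z^2),\qquad l_-=l_0-2bf^2,\qquad l_+=l_0-6bf^2 .
$$

These Pöschl-Teller operators have continuous spectrum $[b^2/2,\infty)$. The only eigenvalue of $l_-$ is 0, with eigenfunction $f$. Those of $l_+$ are $-3b^2/2$ and 0, the latter with eigenfunction $f'$. From $l_+(f+zf')=-b^2f$ and $l_-(zf)=-f'$ we get

$$
\langle f,l_+^{-1}f\rangle=-\frac1{2b^2},\qquad \langle f',l_-^{-1}f'\rangle=\frac12,\qquad \langle f,l_+f\rangle=-\frac{4b^2}3 .\tag{6}
$$

Let $Q_d$ be the union of the squares of half-side $d$ around the tubes. Let $E_0$ be the lowest Dirichlet eigenvalue of $-\frac12\nabla_\rho^2+V$ in one square of $Q_{0.2}$. We use the standard single-well results [9]:

- $E_0=\omega+O(1)$, and the next level lies $\omega+O(1)$ higher.
- The ground state is exponentially small away from the center.
- Rescaled by the length $\omega^{-1/2}$, it converges in $H^1$ to the oscillator Gaussian.

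Let $w(\rho)\ge0$ be this ground state, cut off smoothly and evenly inside $Q_{0.1}$ and normalized. Then $\beta\int w^4\to2b$.

Set $\mu=E_0-b^2/2$. Let $P$ project onto the functions $\sum_{j\in\mathbb Z^2}w(\rho-\pi j)u_j(z)$, and let $P^\perp=1-P$. Then

$$
\|(H-l_0)P\|=O(e^{-c\omega}),\qquad P^\perp(H-l_0)P^\perp\ge c\omega P^\perp .\tag{7}
$$

For the second bound, use a fixed quadratic partition of unity with one member per tube, equal to 1 on its square of $Q_{0.1}$ and supported in $Q_{0.2}$. These pieces remain orthogonal to $w$ and cost energy $c\omega$. The remaining piece costs $c\omega^2$, and the localization error is $O(1)$.

It follows that $H\ge l_0-o(1)$ and, for fixed $M\ge0$,

$$
\|(H+M)^{-1}-(l_0+M)^{-1}P\|=O(1/\omega).\tag{8}
$$

The same argument applies if $V$ is replaced by a periodic potential $U$ with

$$
U=V\ \text{on }Q_{0.2},\qquad V/10\le U\le V .\tag{9}
$$

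Our approximate array is $\phi_0=\sum_{j\in\Lambda}\sigma_jw(\rho-\pi j)f(z-\pi\alpha\cdot j)$.

**Lemma 2.** *For large $\omega$ there is an array $\phi$ with $\|B_\pm\|\le C$ and $\|\partial_z^m(\phi-\phi_0)\|\to0$ for every $m\ge0$. Outside $Q_{0.2}$ it satisfies*

$$
\|u\|_{Q_{0.2}^c}\le C\omega^{-2},\qquad \|\nabla u\|_{Q_{0.2}^c}\le C\omega^{-1},\qquad u=\phi,\ \partial_z\phi .\tag{10}
$$

*The resolvents of $L_\pm$ converge in norm to those of $l_\pm$ on the occupied tubes and of $l_0$ on the empty ones, extended by zero on the range of $P^\perp$. This remains true if $V$ is replaced in $L_\pm$ by a potential obeying (9).*

*Proof.* Define

$$
\|u\|_*=\frac1{2\pi}\int\sup_\rho|\hat u(\rho,k)|\,dk,\qquad \|u\|_Y=\|u\|+\omega^{-1/2}\|u\|_* .
$$

The norm $\|\cdot\|_*$ is submultiplicative, dominates the supremum norm, and is not increased by $\mathcal D$. Also $0\le\mathcal D\le1$ on each Bloch space. Since $\beta,\gamma=O(1/\omega)$, the operator norms of $v\mapsto v\,\mathcal K(u_1u_2)$ and $v\mapsto u_1\mathcal K(u_2v)$ are at most $C\|u_1\|_Y\|u_2\|_Y$.

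Since $V\ge0$, the Green function of $-\frac12\nabla_\rho^2+V+\omega+k^2/2$ is dominated by the free one. After periodization, the latter has $L^2(\mathcal C)$ norm at most $C(\omega+k^2)^{-1/2}$. Thus

$$
\sup_\rho|\hat u|\le C(\omega+k^2)^{-1/2}\left(\|\widehat{Hu}\|_{L^2(\mathcal C)}+\omega\|\hat u\|_{L^2(\mathcal C)}\right).
$$

We integrate over $k$, using $\int\|\hat u\|_{L^2(\mathcal C)}dk\le C\|u\|^{1/2}\|\partial_zu\|^{1/2}$ and $\|\partial_zu\|\le C\|Hu\|$. This gives

$$
\omega^{-1/2}\|u\|_*\le C\omega^{-3/4}\|Hu\|+C\|u\|^{1/2}\|Hu\|^{1/2}.
$$

With (7) and (8), we conclude that $H^{-1}:L^2\to Y$ is uniformly bounded and that $H^{-1}-l_0^{-1}P$ tends to zero as a map $L^2\to Y$.

Next we evaluate $B_\pm$ at $\phi_0$. The Fourier coefficients of $w^2$ are bounded. A sum of $k^4/(k^2+k_\rho^2)^2$ over any shifted reciprocal lattice is at most $C(1+k^2)$. Hence

$$
\|\mathcal D(w^2v)\|\le C\|v\|_{H^1}\qquad\text{for }v=v(z).
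$$

As $\|w\|_\infty$ and $\|w^2\|$ are $O(\omega^{1/2})$, the dipolar parts of $PB_\pm P$ are $O(\omega^{-1/2})$ as maps $H^1_z\to L^2_z$. In this norm, therefore, $PB_-P\to-2bf^2$ and $PB_+P\to-6bf^2$ on occupied tubes, and both vanish on empty tubes.

We now solve $\phi+H^{-1}[(\mathcal K\phi^2)\phi]=0$ in $Y$, among real functions of $\mathcal H_0$ that are even under $\mathbf r\to-\mathbf r$. The residual at $\phi_0$ is $o(1)$, because $l_0f=2bf^3$.

On $L^2$ the derivative $1+H^{-1}B_+$ equals $1+l_0^{-1}PB_++o(1)$, which is block triangular. Its diagonal blocks tend to the identity, except on the occupied tube, where the limit is $l_0^{-1}l_+$. This limit is invertible on even functions, so the derivative has a uniformly bounded inverse $T$ on $L^2$. The identity $T=1-H^{-1}B_+T$ bounds $T$ on $Y$.

The contraction principle gives a solution with $\|\phi-\phi_0\|_Y\to0$. The decay of $\phi$ and $\mathcal K\phi^2$ follows from the Riemann-Lebesgue lemma. Replacing $\phi_0$ by $\phi$ changes $B_\pm$ by $o(1)$ in norm. Resolvent convergence then follows from (8) by expanding $(H+M+B_\pm)^{-1}$ in a Neumann series, with $M$ large and fixed.

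Differentiating Eq. (3) in $z$ gives $\|H\partial_z^m\phi\|\le C_m$ by induction. Convergence of the $z$ derivatives follows by interpolation.

Finally, if $\|Hu\|\le C$, Eq. (8) gives $\|P^\perp u\|\le C/\omega$. Take a periodic cutoff $\zeta$ equal to 0 on $Q_{0.1}$ and to 1 outside $Q_{0.2}$. On its support $u=P^\perp u$ and $V\ge c\omega^2$. Pairing $Hu$ with $\zeta^2u$ yields

$$
\|\nabla(\zeta u)\|^2+\omega^2\|\zeta u\|^2\le C\|\zeta u\|+C\omega^{-2},
$$

which implies (10). ∎

From here on, deep-lattice statements refer to this array. By Lemma 2, the spectra on $\mathcal H_q$ below $b^2/4$ consist of three simple eigenvalues:

- $E(q)\to0$ for $L_-$, with unit eigenvector $\psi\to wf$;
- $\nu(q)\to0$ for $L_+$, with unit eigenvector $\varphi\to wf'/\|f'\|$;
- one eigenvalue of $L_+$ tending to $-3b^2/2$.

Let $G_-$ and $G_+$ be the inverses of $L_-$ on $\psi^\perp$ and of $L_+$ on $\varphi^\perp$, extended by zero. They are uniformly bounded, and (6) gives

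$$
\langle\psi,G_+\psi\rangle\to-\frac1{2b^2},\qquad \langle\varphi,G_-\varphi\rangle\to\frac1{2\|f'\|^2}.\tag{11}
$$

### Rigidity of the array

The Fourier transform of $f^2$ is $F(k)=(\pi k/2b)/\sinh(\pi k/2b)$. Define

$$
\kappa_j=-\frac1{2\pi^2}\int_0^\infty k^4K_0(\pi k|j|)\,F(k)^2\cos(\pi k\,\alpha\cdot j)\,dk,\qquad
\Sigma(q)=\sum_{j\in\Lambda\setminus0}\kappa_j(1-\cos q\cdot j).\tag{12}
$$

Here $\gamma\kappa_j$ is the axial spring constant between solitons $0$ and $j$. Since $|\kappa_j|\le C|j|^{-5}$, we have $|\Sigma(q)|\le C|q|^2$.

**Lemma 3.** *Uniformly in $q$,*

$$
\nu(q)=\frac{\gamma}{2\|f'\|^2}\left[\Sigma(q)+o(1)|q|^2\right],\qquad \langle\psi,\varphi\rangle=O(|q|/\omega).\tag{13}
$$

*Proof.* Choose a smooth $\Theta$ with $\Theta(0)=0$ and $\Theta(x+\pi)=\Theta(x)+1$. We require $0\le\Theta'\le|\sin x|/1.8$, and $\Theta'=0$ within 0.3 of $\pi\mathbb Z$. This is possible because $2\cos0.3>1.8$. The function

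$$
\chi=\chi_q(\rho)=e^{i[q_1\Theta(x)+q_2\Theta(y)]}
$$

equals $e^{iq\cdot j}$ on square $j$ of $Q_{0.3}$, and its first and second derivatives are $O(|q|)$.

Put $\xi=\partial_z\phi$ and $n=\phi^2$. From $L_-\phi=L_+\xi=0$ we obtain

$$
L_-(\chi\phi)=-\tfrac12[\nabla^2,\chi]\phi,\qquad
L_+(\chi\xi)=-\tfrac12[\nabla^2,\chi]\xi+\gamma\phi\,[\mathcal D,\chi]\partial_zn .\tag{14}
$$

Pairing the second equation with $\chi\xi$ and symmetrizing gives the exact identity

$$
\langle\chi\xi,L_+\chi\xi\rangle=\frac12\int|\nabla\chi|^2\xi^2-\frac\gamma4\int_{\mathcal C}d\rho\int_{\mathbb R^2}d\rho'\,|\chi(\rho)-\chi(\rho')|^2\,\Gamma(\rho,\rho'),\tag{15}
$$

with the real symmetric kernel

$$
\Gamma(\rho,\rho')=\frac1{4\pi^2}\int k^4K_0(|k||\rho-\rho'|)\,\overline{\hat n(\rho,k)}\,\hat n(\rho',k)\,dk .
$$

For $m=1,2$ we have $s^mK_0(s)\le Ce^{-s/2}$, and therefore

$$
\sum_{j\in\Lambda}|k|^{2+m}\,|\rho-\pi j|^m\,K_0(|k||\rho-\pi j|)\le C(1+k^2).\tag{16}
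$$

Let $n_0=\phi_0^2$. By Lemma 2, all $z$ derivatives of $n-n_0$ tend to zero in $L^1$. Thus $\|\hat n-\hat n_0\|_{L^1(\mathcal C)}\to0$ uniformly in $k$, even after multiplication by any power of $k$.

Equation (16) with $m=1$ now gives $\|[\mathcal D,\chi]\partial_zn\|_\infty\le C|q|$. Together with (10), this shows that both right-hand sides in (14) have norm $O(|q|/\omega)$.

The first term of (15) is $O(|q|^2\omega^{-4})$ by (10). In the second, Eq. (16) with $m=2$ lets us replace $n$ by $n_0$ with error $o(\gamma)|q|^2$. Now $w^2$ concentrates at the origin, and the contribution of tube $j$ is $O(\gamma|q|^2|j|^{-3})$. Dominated convergence gives

$$
\langle\chi\xi,L_+\chi\xi\rangle=\tfrac12\gamma\left[\Sigma(q)+o(1)|q|^2\right].
$$

The spectral gaps imply that $\chi\phi$ and $\chi\xi$ differ from multiples of $\psi$ and $\varphi$ by $O(|q|/\omega)$. They also imply that the left side above equals $\nu\|\xi\|^2+O(|q|^2/\omega^2)$. Since $\|\xi\|\to\|f'\|$ and $\langle\chi\phi,\chi\xi\rangle=0$, both claims follow. ∎

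## 3. Analytical results

### Unstable arrays

First we consider arrays whose solitons all have the same phase. The argument adapts the classical neck instability [4, 7] and needs no assumption on the depth.

**Theorem 1.** *At every lattice depth, filling factor and tilt, an array with $\phi>0$ is unstable.*

*Proof.* The ground-state representation gives $\langle u,L_-u\rangle\ge\frac12\int\phi^2|\nabla(u/\phi)|^2$. Hence, for small $q\neq0$, $L_-$ is nonnegative and has no kernel on $\mathcal H_q$.

By Eq. (3), $\langle\phi,L_+\phi\rangle=-2\langle\phi,H\phi\rangle<0$. The expectation of $L_+$ in $e^{iq\cdot\rho/\pi}\phi$ is continuous in $q$, because the symbol of $\mathcal D$ is bounded and is continuous for $k\ne0$. This expectation is therefore negative for small $q$. Lemma 1 applies with $m=0$ and small $\lambda_0$. ∎

On a deep lattice no choice of signs rescues a flat array.

**Theorem 2.** *(a) If $\Sigma(q)<0$, then for large $\omega$ Eq. (4) has a real eigenvalue $\lambda>0$ on $\mathcal H_q$ with*

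$$
\lambda^2\ge[1-o(1)]\,\gamma\,|\Sigma(q)| .
$$

*In particular, the flat array is unstable for every sublattice and every sign pattern.*

*(b) Let $J\subset\mathbb Z^2$ be a finite set of at least two sites, with arbitrary signs $\sigma_j$. For large $\omega$, Eq. (3) has a solution close to $\sum_{j\in J}\sigma_jw(\rho-\pi j)f(z)$ in $L^2(\mathbb R^3)$. It has an unstable mode that is odd in $z$, with*

$$
\lambda^2\ge[1-o(1)]\,\gamma\max_{i\in J}\sum_{j\in J\setminus i}|\kappa_{i-j}|,
$$

*where $\kappa$ is evaluated at $\alpha=0$.*

*Proof.* (a) Fix $0<\epsilon<1$. Put $\lambda_0^2=(1-\epsilon)\gamma|\Sigma(q)|$ and $u=\varphi-\langle\psi,\varphi\rangle\psi$. By (11) and (13),

$$
\langle u,S_{\lambda_0}u\rangle=\frac{\gamma\Sigma(q)+\lambda_0^2+o(\gamma)}{2\|f'\|^2}\le-c\gamma .
$$

If $E(q)\ge0$, Lemma 1 applies with $m=0$.

If $E(q)<0$, then $m=1$. In this case $\langle\psi,S_{\lambda_0}\psi\rangle\le\langle\psi,L_+\psi\rangle\to-4b^2/3$, and the cross term $\langle\psi,S_{\lambda_0}u\rangle=\langle\psi,L_+u\rangle$ is $O(\gamma)$. Thus $S_{\lambda_0}$ is negative definite on the span of $u$ and $\psi$, and Lemma 1 applies again.

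The estimates are uniform near $q$. For $\alpha=0$ every $\kappa_j$ is negative, so $\Sigma(q)<0$ for all $q$ outside the reciprocal lattice.

(b) Repeat the proof of Lemma 2 with $\mathcal C=\mathbb R^2$, using functions even in $z$. Sums over the reciprocal lattice become integrals and obey the same bounds.

Both $L_\pm$ preserve parity in $z$, and $L_-\ge b^2/4$ on odd functions. In (15), take a real compactly supported $\chi$ equal to 1 on square $i$ of $Q_{0.3}$ and to 0 on the other squares. As in Lemma 3,

$$
\langle\chi\xi,L_+\chi\xi\rangle=\frac\gamma2\sum_{j\in J\setminus i}\kappa_{i-j}+o(\gamma),
$$

while $\langle\chi\xi,L_-^{-1}\chi\xi\rangle\to1/2$ by (6). Lemma 1, applied in the odd subspace with $m=0$, completes the proof. ∎

### Stable arrays at unit filling

Next we take $\Lambda=\mathbb Z^2$. Stability depends on the sign of the exponentially small eigenvalue $E(q)$, which perturbation theory in $1/\omega$ does not resolve. The next lemma determines it, using complex quasi-momenta as in the Combes-Thomas method [10].

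**Lemma 4.** *Let $e_1=(1,0)$ and $e_2=(0,1)$. For large $\omega$,*

$$
E(q)=2\sum_{i=1}^2\sigma_{e_i}t_i(1-\cos q_i)+O(e^{-3.4\omega}|q|^2),\qquad ce^{-3.2\omega}\le t_i\le Ce^{-1.7\omega}.\tag{17}
$$

*Proof.* Let $\varepsilon(p)$ be the lowest eigenvalue of $L_-$ under the condition $u(\mathbf r+\mathbf R_j)=e^{ip\cdot j}u(\mathbf r)$. It is real, even and periodic in $p$.

*Upper bounds.* Conjugation by $\chi_p$ turns $L_-$ into an operator on periodic functions,

$$
L(p)=\tfrac12(-i\nabla+\mathbf A)^2+V-\mu+B_-,\qquad \mathbf A=(p_1\Theta'(x),\,p_2\Theta'(y),\,0).
$$

This is analytic in $p$. Suppose $|\operatorname{Im}p_i|\le1.7\omega$ for $i=1,2$. The Hermitian part of $L(p)$ is gauge equivalent to $L_-$ at quasi-momentum $\operatorname{Re}p$, with $V$ replaced by $U=V-\frac12|\operatorname{Im}\mathbf A|^2$. Since $(1.7/1.8)^2<0.9$, this $U$ obeys (9).

Cut $\phi$ off smoothly between the central squares of $Q_{0.2}$ and $Q_{0.3}$, normalize it, and extend it periodically. Call the result $\psi_*$. Then $\psi_*\to wf$, and $\mathbf A$ vanishes on its support. Hence $h=L(p)\psi_*=L(p)^*\psi_*$ does not depend on $p$, and $\|h\|=O(1/\omega)$ by (10).

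By Lemma 2, the compression $L^\perp(p)$ of $L(p)$ to $\psi_*^\perp$ has Hermitian part at least $b^2/4$. Let $h^\perp$ be the component of $h$ in $\psi_*^\perp$. For $|\varepsilon|\le b^2/8$ the eigenvalue equation reduces to

$$
\varepsilon=\langle\psi_*,h\rangle-\left\langle h^\perp,[L^\perp(p)-\varepsilon]^{-1}h^\perp\right\rangle .
$$

The right side is analytic in $(\varepsilon,p)$ and is $o(1)$. By Rouché's theorem there is exactly one root in the disk, and it is analytic in $p$. Thus $\varepsilon(p)$ has a bounded analytic continuation to $|\operatorname{Im}p_i|\le1.7\omega$. Shifting contours gives

$$
\varepsilon(p)=-\sum_jt_j\cos p\cdot j,\qquad t_j=t_{-j},\qquad |t_j|\le Ce^{-1.7\omega(|j_1|+|j_2|)} .\tag{18}
$$

We abbreviate $t_{e_i}$ to $t_i$.

*Lower bounds.* Let $\psi$ be the real eigenfunction at $p=(\pi,0)$. It is close to $wf$ in the central tube and to $-w(\rho-\pi e_1)f(z-\pi\alpha_1)$ in tube $e_1$. Let $\psi_\pm\ge0$ be its positive and negative parts. The function $|\psi|$ is periodic, and $e^{-tL_-}$ has a positive kernel, so

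$$
e^{-t\varepsilon(0,0)}-e^{-t\varepsilon(\pi,0)}\ge2\int_{\mathcal C\times\mathbb R}\psi_+\,e^{-tL_-}\psi_- .\tag{19}
$$

For large $\omega$ we have $V-\mu+B_-\le\frac12\omega^2(1+y^2)$. By the Trotter formula, the kernel of $e^{-tL_-}$ is at least $e^{-\omega^2t/2}$ times the free heat kernels in $x$ and $z$, times the oscillator heat kernel in $y$.

Take $t=\pi/\omega$, with $|\rho|<\omega^{-1/2}$ and $|\rho'-\pi e_1|<\omega^{-1/2}$. By Mehler's formula the $y$ kernel is at least $c\sqrt\omega$. The complete transverse factor is then at least

$$
c\,\omega\exp\left[-\frac{\pi\omega}2-\frac{\omega(\pi+2\omega^{-1/2})^2}{2\pi}\right]\ge c'\omega\,e^{-\pi\omega-2\sqrt\omega}.
$$

The integrals of $\sqrt\omega\,\psi_+$ and $\sqrt\omega\,\psi_-$ over these two disks converge in $L^2_z$ to positive multiples of $f(z)$ and $f(z-\pi\alpha_1)$. These limits have positive overlap, and the heat operator in $z$ tends strongly to the identity. So the right side of (19) is at least $ce^{-\pi\omega-2\sqrt\omega}$.

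Consequently $\varepsilon(\pi,0)-\varepsilon(0,0)\ge e^{-3.2\omega}$ for large $\omega$. By (18) this difference equals $4t_1+O(e^{-3.4\omega})$. This proves the lower bound on $t_1$, and $t_2$ is treated in the same way.

Finally, $E(q)=-\sum_j\sigma_jt_j\cos q\cdot j$, and $E(0)=0$ because $L_-\phi=0$. Equation (17) follows. ∎

**Theorem 3.** *Let $\Lambda=\mathbb Z^2$ and let $\omega$ be large.*

*(a) The array is unstable unless $\sigma_j=(-1)^{j_1+j_2}$.*

*(b) With these signs, it is unstable if $\Sigma$ takes a negative value. It is linearly stable if, for some $c>0$,*

$$
\Sigma(q)\ge c|q|^2\quad\text{on }[-\pi,\pi]^2 .\tag{20}
$$

*Proof.* If $\sigma_{e_i}=1$ for some $i$, Lemma 4 gives $E(q)>0$ near $q=\pi e_i$. There $L_->0$, while $L_+$ has a negative eigenvalue, so Lemma 1 gives (a). The first claim in (b) is Theorem 2(a).

Now assume alternating signs and (20). For $q\neq0$, Lemmas 3 and 4 give, uniformly in $q$,

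$$
E<0,\qquad \nu\ge c|q|^2/\omega,\qquad |E|=o(\nu),\qquad |\langle\psi,\varphi\rangle|^2=o(\nu).\tag{21}
$$

In particular, both $L_\pm$ are invertible on $\mathcal H_q$.

Direct differentiation shows that Eq. (4) conserves the two forms

$$
\langle u,L_+u\rangle+\langle v,L_-v\rangle\qquad\text{and}\qquad \langle u,L_-^{-1}u\rangle+\langle v,L_+^{-1}v\rangle .
$$

Neither is definite. With $\delta=8b^2|E|$, consider their combination

$$
\mathcal Q=\langle u,(L_+-\delta L_-^{-1})u\rangle+\langle v,(L_--\delta L_+^{-1})v\rangle .
$$

We claim that

$$
c\,\mathcal Q\le\langle u,|L_+|u\rangle+\langle v,|L_-|v\rangle\le C\mathcal Q .\tag{22}
$$

For the first term of $\mathcal Q$, let $\Pi$ be the projector on $\psi$. Then

$$
L_+-\delta L_-^{-1}=L_++8b^2\Pi-\delta G_- .
$$

The last operator has norm $o(\nu)$, and it is negligible because $|L_+|\ge\nu$. Write $u=\eta\varphi+u'$ with $u'\perp\varphi$. By (21),

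$$
|\langle\psi,u\rangle|^2\ge\tfrac12|\langle\psi,u'\rangle|^2-o(\nu)|\eta|^2 .
$$

Equation (6) gives $1+4b^2\langle f,l_+^{-1}f\rangle=-1<0$. Hence adding $4b^2|f\rangle\langle f|$ to $l_+$ removes its negative eigenvalue and leaves only the zero mode $f'$. By Lemma 2, $L_++4b^2\Pi\ge c$ on $\varphi^\perp$. Since $|L_+|\le L_++C$, the first term is at least

$$
[1-o(1)]\,\nu|\eta|^2+c\langle u',|L_+|u'\rangle .
$$

The matching upper bound follows from $|\langle\psi,u\rangle|^2\le2\|u'\|^2+o(\nu)|\eta|^2$.

For the second term, write $v=\eta\psi+v'$ with $v'\perp\psi$, and use $L_+^{-1}=\nu^{-1}|\varphi\rangle\langle\varphi|+G_+$. By (21) and (11), respectively,

$$
\frac\delta\nu|\langle\varphi,v\rangle|^2=o(1)\left(|E||\eta|^2+\|v'\|^2\right),
$$

$$
-\delta\langle v,G_+v\rangle=4|E||\eta|^2+o(1)\left(|E||\eta|^2+\|v'\|^2\right).
$$

Here the cross term was bounded using $|E||\eta|\|v'\|\le|E|^{1/2}(|E||\eta|^2+\|v'\|^2)$. The second term therefore equals

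$$
[3+o(1)]\,|E||\eta|^2+[1+o(1)]\langle v',L_-v'\rangle .
$$

This proves (22).

Now fix $\omega$. By (4) and (22), $\|(\dot u,\dot v)\|_{H^{-1}}\le C\mathcal Q^{1/2}$, so the $H^{-1}$ norm grows at most linearly in time. The spectral theorem gives $\|u\|_{H^1}^2\le C(\langle u,|L_\pm|u\rangle+\|u\|_{H^{-1}}^2)$, and (22) gives $\mathcal Q\le C\|(u,v)(0)\|_{H^1}^2$. Hence (5) holds on $\mathcal H_q$ with a constant independent of $q\ne0$. Integration over $q$ gives (5) on $\mathbb R^3$. ∎

### An explicit stable tilt

It remains to show that condition (20) can be met.

**Theorem 4.** *Condition (20) holds for $\alpha=(3/2,1/2)$ and every $b\ge25$. Hence, for every $a/a_{dd}<1$, all sufficiently deep lattices support a linearly stable soliton array with filling factor 1.*

*Proof.* We compare with point dipoles, for which $F=1$. Differentiate

$$
\int_0^\infty K_0(kd)\cos ks\,dk=\frac{\pi}{2\sqrt{d^2+s^2}}
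$$

four times in $s$. For $F=1$ this shows that $4\pi^6\kappa_j$ equals

$$
\kappa_j^0=-3\,\frac{3|j|^4-24|j|^2s^2+8s^4}{(|j|^2+s^2)^{9/2}},\qquad s=\alpha\cdot j .
$$

Since $f^2$ has variance $\pi^2/12b^2$, we have $0\le1-F^2\le\pi^2k^2/12b^2$. With $\int_0^\infty s^6K_0(s)\,ds=225\pi/2$, this yields

$$
|4\pi^6\kappa_j-\kappa_j^0|\le\frac{75}{4b^2|j|^7}.\tag{23}
$$

The bonds $A=(1,-1)$ and $B=(0,1)$ have positive stiffness:

$$
\kappa_A^0=\frac{84}{3^{9/2}}>\frac1{1.671},\qquad \kappa_B^0=\frac{15/2}{(5/4)^{9/2}}>\frac1{0.364}.
$$

Put $X(q)=\kappa_A^0\sin^2(q\cdot A/2)+\kappa_B^0\sin^2(q\cdot B/2)$. Then $X\ge c|q|^2$ on $[-\pi,\pi]^2$.

Every $j$ can be written as $j_1A+(j_1+j_2)B$. Subadditivity of $|\sin|$ and the Cauchy-Schwarz inequality give

$$
\sin^2(q\cdot j/2)\le W_jX(q),\qquad W_j=1.671j_1^2+0.364(j_1+j_2)^2 .
$$

Let a prime denote summation over one vector from each pair $\pm j$. Discarding all other positive $\kappa_j^0$, we obtain

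$$
\pi^6\Sigma(q)\ge X(q)\left[1-\sideset{}{'}\sum_{\kappa_j^0<0}|\kappa_j^0|W_j-\frac{75}{4b^2}\sideset{}{'}\sum_{j\neq0}\frac{W_j}{|j|^7}\right].\tag{24}
$$

The numerator of $\kappa_j^0$ changes sign at $s^2/|j|^2=(6\pm\sqrt{30})/4$. Since $s^2/|j|^2\le5/2$, only the smaller root is reached. Thus $\kappa_j^0<0$ requires $(3j_1+j_2)^2<0.523|j|^2$. Up to sign, this forces

$$
j=(\tau r,-r),\qquad r\ge1,\qquad 0.09<\tau<0.62 .
$$

Row $r=1$ contains no such point. Rows $r=2$ and $r=3$ contain one each:

| $j$ | $\kappa_j^0$ | $W_j$ | bound on $\lvert\kappa_j^0\rvert W_j$ |
|---|---|---|---|
| $(1,-2)$ | $-136.5/5.25^{9/2}$ | 2.035 | 0.160 |
| $(1,-3)$ | $-9/10^{5/2}$ | 3.127 | 0.090 |

Each further row contains at most $0.53r+1$ such points, and for them $|\kappa_j^0|\le9/|j|^5$. On $0.09\le\tau\le0.62$,

$$
1.671\tau^2+0.364(1-\tau)^2\le0.36\left(1+\tfrac52\tau^2\right)\le0.36(1+\tau^2)^{5/2}.
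$$

The first inequality holds at both endpoints, and hence in between by convexity. Each term is therefore at most $3.24/r^3$, and the rows $r\ge4$ contribute at most

$$
3.24\sum_{r\ge4}\frac{0.53r+1}{r^3}<3.24\,(0.53\times0.2839+0.0401)<0.618 .
$$

For the last sum in (24), summation over square shells gives

$$
\sum_{j\ne0}|j|^{-5}\le4+4\cdot2^{-5/2}+8\sum_{m\ge2}m^{-4}<5.4 .
$$

By the symmetry of the square lattice, $\sum'W_j|j|^{-7}<0.6\times5.4$. For $b\ge25$ the last term of (24) is therefore below $0.098$.

The bracket in (24) exceeds $1-0.160-0.090-0.618-0.098=0.034$. This proves (20), and Theorem 3 gives the stability. ∎

## 4. Summary and conclusion

We have shown from the 3D GP equation that a filling factor of 1/2 is not a limit for stable arrays of dipolar solitons. A deep square OL supports a linearly stable array with every tube occupied, for any $a<a_{dd}$. Alternating signs suppress the growth of population differences between tubes, and the tilt makes the array rigid against axial displacements. At unit filling both ingredients are necessary. The lattice sum (12) decides stability, except when it is nonnegative but fails the strict bound (20).

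Flat arrays buckle on deep lattices however dilute they are. The growth rate is at least of order $V_0^{-1/4}$, which is far larger than the tunnelling rate. The buckling mode of a cluster is odd in $z$, so a simulation started from mirror-symmetric data excites it only through numerical asymmetry. This may explain why it was not reported in Ref. [1]. There is no conflict with the Mott states of Ref. [2], whose model has no axial motion.

Theorems 2–4 concern sufficiently deep lattices, and we have not computed the depth required. At the value $V_0=2$ used in Ref. [1], our results cover only infinite in-phase arrays, which are unstable by Theorem 1. Nonlinear stability of the tilted arrays remains open.
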